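# Exact solution of the branching chain of logistic maps: Cauchy law, critical exponents and synchronization front

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a unidirectional branching chain of fully chaotic logistic maps with coupling $p$. Its synchronization has so far been described by linear stability analysis and simulations. We show that the distance between any layer and the root, suitably normalized, has exactly a half-Cauchy distribution, at every time and for every coupling. The scale of this distribution obeys a closed recursion, which is a discrete Fisher–KPP equation, and the limiting law holds along almost every trajectory. Below the threshold, the parent-child distance in layer $n$ vanishes as $\varepsilon^{\beta_n}\ln(1/\varepsilon)$, where $\varepsilon=1-2p$ and $\beta_n=2^{1-n}$, with an explicit amplitude. In every layer the siblings synchronize strictly before parent and child do, and we find the leading behavior of their Lyapunov exponent. Above the threshold we locate the nonlinear synchronization front up to a bounded error, and we obtain the exact profile created by persistent perturbations.

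**Keywords:** master-slave synchronization, sibling synchronization, branching chain, logistic map, Cauchy distribution, branching random walk

## 1. Introduction

A chaotic system driven by an identical copy can follow its driver when the coupling overcomes the chaotic instability [1,2]. The transversal Lyapunov exponent locates this transition, but it does not describe the state at a finite distance from synchrony. For two logistic maps this regime has been studied approximately and numerically [3,4]. Pyragas [5] observed that two logistic maps with a common driver can synchronize with each other before they synchronize with the driver. This does not happen for all maps [6].

In a chain, perturbations also travel. Their growth is measured by velocity-dependent and spatial Lyapunov exponents [7,8], and their spreading has been compared with a front invading an unstable state [9].

Baia, Bagnoli, Matteuzzi and Pikovsky [10] brought these questions together in a branching chain of logistic maps. By linearization they found the parent-child threshold $p=1/2$ and the speed of re-synchronization. In simulations they saw that the layers approach the threshold differently, that siblings synchronize from $p\approx0.32$, and that small persistent errors destroy synchrony far from the root.

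Here we solve the nonlinear dynamics of the distance from the root in this model. The main result, Theorem 1, gives its distribution for all layers, times and couplings. Theorems 2–5 derive from it the critical behavior, sibling synchronization in every layer, and the two kinds of convective response.

The closest exact results we know concern Boole-type maps, whose invariant density is already Cauchy [11]. Our tools have classical origins: the preservation of Cauchy laws by self-maps of a half-plane [12], evaluation at a complex point as in [13,14], and the representation of KPP equations by branching processes [15]. To our knowledge, the exact closure for coupled logistic maps is new.

Section 2 defines the model and states the exact law. Section 3 proves it and derives its consequences.

## 2. The branching chain model

Let $f(x)=4x(1-x)$, $0<p<1$ and $q=1-p$. A prime on a state variable denotes the next time step. The root evolves by $x_0'=f(x_0)$, and layer $n\ge1$ by

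$$
x_n'=(1-\eta)\,[\,qf(x_n)+pf(x_{n-1})\,]+\eta\,\xi_n(t). \tag{1}
$$

The sibling $y_n$ obeys the same equation with the same parent $x_{n-1}$. The model of [10] is the case $\eta=0$. For $0<\eta<1$, the arbitrary fixed numbers $\xi_n(t)\in[0,1]$ describe a persistent perturbation. For example, $\xi_n\equiv0$ is a parameter mismatch.

We start the root in its invariant distribution, $x_0(0)=\sin^2(\phi/2)$ with $\phi$ uniform on the circle. The symbols $\mathbb P$ and $\mathbb E$ refer to $\phi$. The other nodes start at

$$x_n(0)=\alpha x_0(0)+(1-\alpha)\chi_n,\qquad \alpha,\chi_n\in[0,1].$$

Thus $\alpha=0$ gives arbitrary fixed initial data, and $\alpha$ near $1$ gives a perturbed synchronous state. The siblings have their own arbitrary $\chi_n$.

Define the normalized distance

$$D_n=\frac{|x_n-x_0|}{\sqrt{x_0(1-x_0)}}$$

and the deterministic recursion

$$
a_n'=(1-\eta)\,(q\,a_n^2+p\,a_{n-1}^2),\qquad a_0\equiv1,\quad a_n(0)=\alpha\ \ (n\ge1). \tag{2}
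$$

Put $\sigma_n=1-a_n$. For $\alpha=0$ the sequence $a_n(t)$ increases in $t$ to the smallest stationary solution of (2). The variables $(1-\eta)a_n$ satisfy the recursion with $\eta=0$ and boundary value $1-\eta$. The limit is therefore

$$
a_n^*=1-\sigma_n^*=\frac{G^{\circ n}(1-\eta)}{1-\eta},\qquad G(a)=\frac{1-\sqrt{1-4pq\,a^2}}{2q}. \tag{3}
$$

Here $0<G(a)<a$ for $0<a<1$, and $G(1)=\min(1,p/q)$.

**Theorem 1.**

(a) *For all $n$, $t$ and $r>0$,*
$$
\mathbb P\big(D_n(t)\le r\big)=\frac2\pi\arctan\frac r{\sigma_n(t)},\qquad \operatorname{Cov}\big(x_n(t),x_0(t)\big)=\frac{a_n(t)}8 .
$$

(b) *Let $\alpha=0$. For almost every $x_0(0)$, all $n$ and all $r>0$,*
$$
\lim_{T\to\infty}\frac1T\,\#\{t<T: D_n(t)\le r\}=\frac2\pi\arctan\frac r{\sigma_n^*}.
$$

*A vanishing scale means the point mass at $0$.*

For $\eta=0$ and $p\ge1/2$, all $\sigma_n^*$ vanish. For $\eta=0$ and $p<1/2$ they increase strictly with $n$. Successive layers then have different limiting laws, so no layer synchronizes with its parent.

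## 3. Chain of logistic maps

### 3.1. The Cauchy law at finite times

In the variables $u_n=1-2x_n$, the map $f$ becomes the Chebyshev polynomial $T_2(u)=2u^2-1$. The root is $u_0=\cos\theta$, with $\theta=2^t\phi$.

Let $\mathcal B_t$ be the set of even real trigonometric polynomials in $\phi$ of degree at most $2^t$ that are bounded by $1$ on the real axis. We also regard them as functions of $\theta$.

The map $T_2$ sends $\mathcal B_t$ to $\mathcal B_{t+1}$ and squares the coefficient of the top harmonic $\cos\theta$. Equation (1) takes convex combinations. By induction, $u_n(t)\in\mathcal B_t$, and **its top coefficient is $a_n(t)$**. The covariance formula follows by orthogonality.

For $U\in\mathcal B_t$ with top coefficient $a$, define

$$
W=\frac{\cos\theta-U}{\sin\theta},\qquad d_j=1-(-1)^j\,U\big|_{\theta=j\pi}\in[0,2].
$$

We call the $d_j$ the defects of $U$. We have

$$
W=\sum_{j\in\mathbb Z}\frac{d_j}{\theta-j\pi}, \tag{4}
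$$

with symmetric summation. Indeed, both sides are odd, rational in $e^{\mathrm i\phi}$ and bounded as $\operatorname{Im}\theta\to\pm\infty$, and they have the same simple poles and residues. In particular, $W$ is monotone on each interval $(j\pi,(j+1)\pi)$.

For a real periodic sequence $\nu$ and $\operatorname{Im}\theta>0$, write

$$
\mathcal H[\nu](\theta)=\mathrm i\sum_j\frac{\nu_j}{\theta-j\pi},\qquad
P[\nu]=\operatorname{Re}\mathcal H[\nu]=\sum_j\frac{\nu_j\operatorname{Im}\theta}{|\theta-j\pi|^2}.
$$

Then $\mathcal H[1]=\mathrm i\cot\theta$, and

$$
H:=\mathrm iW=\mathcal H[d]=\mathrm i\cot\theta\,(1-A),\qquad A:=U/\cos\theta. \tag{5}
$$

Since $d_j\ge0$, the function $H$ has nonnegative real part in the disc $|e^{\mathrm i\phi}|<1$. At the center, $\phi=\mathrm i\infty$, it equals $1-a$.

Let $\mathbb E_z$ denote the Poisson average of a function of real $\phi$, seen from a point $z$ of the upper half-plane. Thus $\mathbb E_{\mathrm i\infty}=\mathbb E$. For $\kappa>0$ the function $e^{-\kappa H}$ is bounded and analytic in the disc, so

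$$
\mathbb E_z\,e^{-\mathrm i\kappa W}=e^{-\kappa H(z)}. \tag{6}
$$

Under $\mathbb E_z$, therefore, $W$ is Cauchy with scale $\operatorname{Re}H(z)$ and center $\operatorname{Im}H(z)$.

We write $W_n,H_n,A_n,d_n$ for these objects when $U=u_n(t)$. Since $D_n=|W_n|$, taking $z=\mathrm i\infty$ proves Theorem 1(a). ∎

### 3.2. Time averages

Let $\alpha=0$ until Section 3.5. We first replace time averages by Poisson averages. Set

$$k(t)=t-\lceil2\sqrt t\,\rceil,\qquad z_t=\phi+\mathrm i\,2^{-k(t)}.$$

**Lemma 1.** *Let $F_t(\phi)$ be uniformly bounded real functions with total variation $O(2^t)$ on the circle. For almost every $\phi$,*
$$\frac1T\sum_{t<T}\big(F_t(\phi)-\mathbb E_{z_t}F_t\big)\to0 .$$

*Proof.* Let $\Pi_y$ be Poisson smoothing at height $y$, and let $\tilde F_t=F_t-\Pi_{2^{-k(t)}}F_t$. Then
$$\|\tilde F_t(\cdot+h)-\tilde F_t\|_1\le C\min(2^t|h|,1)\le C(2^t|h|)^{1/2}.$$
Integrating against the Poisson kernel gives $\|\tilde F_t-\Pi_y\tilde F_t\|_1\le C(2^ty)^{1/2}$. Since $\Pi_y$ is symmetric,

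$$|\mathbb E\,\tilde F_t\tilde F_s|=\big|\mathbb E\,(\tilde F_t-\Pi_{2^{-k(s)}}\tilde F_t)F_s\big|\le C\,2^{(t-k(s))/2}.$$

For $s,t<T$ with $s-t\ge3\sqrt T$, this is $O(2^{-\sqrt T/2})$. Hence $\mathbb E(T^{-1}\sum_{t<T}\tilde F_t)^2=O(T^{-1/2})$. Borel–Cantelli gives convergence along $T=l^4$, and boundedness extends it to all $T$. ∎

**Lemma 2.** *For almost every $\phi$ and every $n$, at the point $z=\phi+\mathrm i2^{-k}$ we have $A_n(t)\to a_n^*$ and $H_n(t)\to\sigma_n^*$ as $k\to\infty$, uniformly in $t\ge k+\sqrt k$.*

*Proof.* Let $Y=\operatorname{Im}\theta=2^{t-k}$. We use the Duffin–Schaeffer bound $|U|\le\cosh Y$ for $U\in\mathcal B_t$ [16]. To see it, write $U=\cos\psi$. The maximum principle for the Chebyshev polynomial $T_m(U)$ gives $|\cos m\psi|\le e^{mY}$ for every $m$, and so $|\operatorname{Im}\psi|\le Y$.

It follows that $|A_n|\le\coth Y$. Dividing the equation for $u_n'$ by $u_0'=2u_0^2-1$ gives, for $Y\ge1$,

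$$
A_n'=(1-\eta)(qA_n^2+pA_{n-1}^2)+O(e^{-2Y}). \tag{7}
$$

For $t\ge k+\sqrt k/2$, the error is smaller than any power of $k$.

Take any sequences $k_l\to\infty$ and $t_l\ge k_l+\sqrt{k_l}$. Along a subsequence, $A_n(t_l+s)$ converges for all $n$ and all $s\in\mathbb Z$. The limit is a two-sided solution of the recursion (2) in the closed unit disc. We show by induction on $n$ that it equals $a_n^*$.

By the induction hypothesis, layer $n$ is a two-sided orbit of
$$g(A)=(1-\eta)\big(qA^2+p(a_{n-1}^*)^2\big).$$
There are three cases.

*Case 1: $\eta>0$ or $a_{n-1}^*<1$.* The map $g$ sends the closed disc into its interior. By the Schwarz–Pick lemma, its only two-sided orbit is the fixed point $a_n^*$.

*Case 2: $\eta=0$, $a_{n-1}^*=1$ and $q\le1/2$.* For $A\ne1$ in the closed disc,
$$|1-g(A)|=q|1+A|\,|1-A|<|1-A|.$$
By Dini's theorem the iterates converge uniformly to $1=a_n^*$, so this is the only two-sided orbit.

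*Case 3: $\eta=0$, $q>1/2$ and $n=1$.* We must show that the orbit leaves the repelling point $1$. Let $t_1=k+\lceil\sqrt k/2\rceil$.

Since $\operatorname{Re}H_1>0$, we have $|H_1|^{-1/2}\le\sqrt2\operatorname{Re}H_1^{-1/2}$. The mean value property then gives
$$\mathbb E\,|H_1(t_1,\phi+\mathrm i2^{-k})|^{-1/2}\le(2/\sigma_1^*)^{1/2}.$$
By Markov's inequality and Borel–Cantelli, almost surely $|1-A_1(t_1)|\ge k^{-4}/2$ for all large $k$.

Choose $\delta>0$ with $q(2-\delta)>1$. By (7), as long as $|1-A_1|\le\delta$, this distance grows at each step by at least a fixed factor larger than $1$. So it exceeds $\delta$ within $O(\ln k)$ steps.

Also $|A_1-p|\le q+o(1)$, and the disc $|A-p|\le q$ touches the unit circle only at $1$. At that time, therefore, $|A_1|\le r$ for some fixed $r\in(p/q,1)$. Since $qr^2+p<r$, the orbit remains in this smaller disc. The argument of Case 1 applies there.

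The claim for $H_n$ follows from (5). ∎

*Proof of Theorem 1(b).* Apply Lemma 1 to the indicator of $|W_n(t)|\le r$. Its variation is $O(2^t)$ because $W_n$ is piecewise monotone. By (6) and Lemma 2, its Poisson average tends to $\frac2\pi\arctan(r/\sigma_n^*)$. By monotonicity in $r$, it suffices to treat rational $r$. ∎

### 3.3. Parent-child distances near the threshold

In this subsection and the next, $\eta=0$ and $\varepsilon=1-2p>0$. Put $\beta_n=2^{1-n}$. The stationary form of (2) is

$$q(\sigma_n^*)^2-\varepsilon\sigma_n^*=p\,\sigma_{n-1}^*(2-\sigma_{n-1}^*).$$

Thus $\sigma_1^*=\varepsilon/q$. For $n\ge2$, using $\varepsilon\le q\sigma_{n-1}^*$, we get $(\sigma_n^*)^2\le3\sigma_{n-1}^*$. Induction gives

$$
\sigma_n^*\le3\varepsilon^{\beta_n},\qquad \sigma_n^*=2\varepsilon^{\beta_n}\big(1+O(\varepsilon^{\beta_n})\big). \tag{8}
$$

Constants in this subsection may depend on $n$. The same halving of exponents occurs in the mean-field theory of unidirectionally coupled directed percolation [17]. Here it is exact, and the order parameter of [10] acquires an additional logarithm.

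**Theorem 2.** *Fix $n\ge1$ and let $\varepsilon\downarrow0$. For almost every $x_0(0)$, every limit point $c_n$ of $T^{-1}\sum_{t<T}|x_n-x_{n-1}|$ satisfies*
$$
c_n=\frac{4\beta_n}{\pi^2}\,\varepsilon^{\beta_n}\Big[\ln\frac1\varepsilon+O(1)\Big],
$$
*with a deterministic bound on the error term.*

*Proof.* We have $|x_n-x_0|=\frac12|W_n||\sin\theta|$. We will show that these two factors are almost independent. Assume $q\le0.6$, and fix $z=z_t$ and $k=k(t)$.

*Step 1: the defects are concentrated.* For $k+\sqrt k\le s\le t$, put
$$S_n(s)=P[d_n(s)^{3/4}](2^sz),\qquad S_0=0.$$
Let $\omega_s(x)=\operatorname{Im}(2^sz)/|2^sz-x|^2$. The weight of $d_j$ at time $s+1$ is $\omega_{s+1}(j\pi)=\frac12\omega_s(j\pi/2)$.

For even $j$, the inequality $1-T_2(u)=2(1-u^2)\le4(1\pm u)$ gives
$$d_{n,j}'\le4q\,d_{n,j/2}+4p\,d_{n-1,j/2}.$$

For odd $j$,
$$d_{n,j}'=2qW_n^2+2pW_{n-1}^2,$$
evaluated at the midpoint $\theta=j\pi/2$, where $|W|=|u|\le1$. By monotonicity, $|W|$ is at least its midpoint value on half of the surrounding interval of length $\pi$. On that interval $\omega_s$ varies by a bounded factor. Consequently

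$$
S_n(s+1)\le\tfrac12(4q)^{3/4}S_n(s)+S_{n-1}(s)+C\sum_{m=n-1}^{n}\mathbb E_z\min(|W_m(s)|,1)^{3/2}.
$$

By (6) and Lemma 2, each expectation is at most $C\sigma_n^*+o(1)$, uniformly in $s$. Moreover $\frac12(4q)^{3/4}<0.97$, the $S_n$ are bounded, and the number of steps tends to infinity with $t$. Induction on $n$ gives $S_n(t)\le C\sigma_n^*+o(1)$.

*Step 2: shifts change $W_n$ little.* Write $\omega=\omega_t$ and $Y=2^{t-k}$. For $0\le h\le\pi$, equation (4) and the subadditivity of $x^{3/4}$ give

$$
\mathbb E_z|W_n(\theta+h)-W_n(\theta)|^{3/4}\le\frac1\pi\int_{\mathbb R}\frac{h^{3/4}}{|x(x+h)|^{3/4}}\sum_jd_{n,j}^{3/4}\,\omega(j\pi+x)\,dx .
$$

Since $|d\omega/dx|\le\omega/Y$, the sum is at most $S_n(t)+C\min(|x|/Y,1)$. The factor in front of it has integral $Ch^{1/4}$. The right side is therefore at most $C\sigma_n^*+o(1)$, uniformly in $h$.

*Step 3: averaging.* Let $w=\min(|W_n|,1)$. Shifting $\theta$ by $h$ changes the Poisson average of a bounded function by $o(1)$. Together with Step 2, this gives
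$$\mathbb E_z\big[w|\sin\theta|\big]=\mathbb E_z\big[w|\sin(\theta+h)|\big]+O(\sigma_n^*)+o(1).$$
Averaging over $h\in[0,\pi]$ replaces the sine on the right by $2/\pi$.

The Cauchy law gives $\mathbb E_zw=\frac2\pi\sigma_n^*\ln(1/\sigma_n^*)+O(\sigma_n^*)+o(1)$. The event $|W_n|>1$ has probability $O(\sigma_n^*)+o(1)$, and $|x_n-x_0|\le1$ on it. Hence

$$\mathbb E_z|x_n-x_0|=\frac2{\pi^2}\,\sigma_n^*\ln\frac1{\sigma_n^*}+O(\sigma_n^*)+o(1).$$

Lemma 1 transfers this estimate to time averages. By (8), the average of $|x_{n-1}-x_0|$ is absorbed in the error term. The triangle inequality and (8) complete the proof. ∎

### 3.4. Sibling synchronization in every layer

Define

$$\ell_n=\ln(2qa_n^*),\qquad \Delta_n=12\,\sigma_n^*\operatorname{artanh}\sqrt{\sigma_n^*/2}.$$

**Theorem 3.** *Let $p<1/2$ and $\sigma_n^*<1/2$. Every limit point, as $t\to\infty$, of the sibling exponent $\ln q+\mathbb E\ln|f'(x_n(t))|$ lies in $[\ell_n,\ell_n+\Delta_n]$. Moreover, for arbitrary initial states of the non-root nodes and almost every $x_0(0)$,*
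$$
\limsup_{t\to\infty}\frac1t\ln|x_n(t)-y_n(t)|\le\ell_n+\Delta_n .
$$
*The right side is negative whenever $0<\varepsilon\le900^{-2^{n-1}}$.*

By (8), the sibling exponent is $\ln(2p)+O(\varepsilon^{3/2})$ in the first layer. In layer $n\ge2$ it is $-2\varepsilon^{\beta_n}(1+o(1))$.

Jensen's formula gives the lower bound immediately. For the upper bound we must control the complex zeros of $U$.

**Lemma 3.** *Let $U\in\mathcal B_t$, $\delta>0$ and $0<\rho<1$. Put*
$$Q=\mathrm iU/\sin\theta=\mathcal H[1-d],\qquad b_j=\max(d_j-1,0),\qquad \nu=d+b/\rho.$$
*If $P[\nu]<P[1]$ at $\Theta=2^tz$, then*
$$
\mathbb E_z\ln|Q+\delta|\le\ln|Q(\Theta)+\delta|+6\operatorname{artanh}\!\sqrt\rho\;\,P[\nu](\Theta+\mathrm i).
$$

*Proof.* The function $Q+\delta$ is rational in $e^{\mathrm i\phi}$ and has no poles in the open disc. By the Poisson–Jensen formula,
$$\mathcal N(z):=\mathbb E_z\ln|Q+\delta|-\ln|Q(\Theta)+\delta|=-\ln|B|,$$
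where $B$ is the finite Blaschke product of its zeros in the disc. If $b\equiv0$, there are no zeros and we are done.

Otherwise, let $\Omega$ be the part of the disc where $P[\nu]<P[1]$. On its closure in the disc,
$$0<P[b]\le\rho\,P[1-d]=\rho\operatorname{Re}Q.$$
So $Q+\delta$ has no zeros there, and $\mathcal N$ is harmonic in $\Omega$. On the unit circle, $\mathcal N=0$.

Fix a boundary point of $\Omega$ inside the disc. Write $Q+\delta=Q_+-Q_-$, where
$$Q_-=\mathcal H[b]-\mathrm ic,\qquad Q_+=\mathcal H[1-d+b]+\delta-\mathrm ic.$$
Choose the real constant $c$ so that $Q_-$ is real at this point.

Both $Q_\pm$ have positive real part in the disc, and hence so does $R=\sqrt{Q_-/Q_+}$. The function $(1-R)/(1+R)$ is bounded by $1$ and has the same zeros as $B$. Its modulus is therefore at most $|B|$. At the chosen point $|R|\le\sqrt\rho$, so there

$$\mathcal N\le\ln\frac{1+\sqrt\rho}{1-\sqrt\rho}=2\operatorname{artanh}\sqrt\rho. \tag{9}$$

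Next let $y=\operatorname{Im}\theta$, and define the weights
$$m_j=\frac{y}{|\theta-j\pi|^2\,P[1](\theta)}.$$
We have $m_j\le1$. Also $P[1]=\operatorname{Re}(\mathrm i\cot\theta)\ge\tanh y$. Hence
$$m_j\,|\theta+\mathrm i-j\pi|^2\le y\coth y+2y+1\le3(y+1).$$
Multiplying by $\nu_j/|\theta+\mathrm i-j\pi|^2$ and summing over $j$ gives
$$P[\nu](\theta)/P[1](\theta)\le3P[\nu](\theta+\mathrm i).$$

Thus the positive harmonic function $3P[\nu](\theta+\mathrm i)$ is at least $1$ on the boundary of $\Omega$ inside the disc. The lemma follows from (9) and the maximum principle in $\Omega$. ∎

*Proof of Theorem 3.* Let $v_n=1-2y_n$ and $U=(u_n+v_n)/2$. Then, exactly,

$$u_n'-v_n'=2q\,(2U)\,(u_n-v_n). \tag{10}$$

Write $\sigma=\sigma_n^*$ and $a=1-\sigma$. Take either $z=z_t$ or $z=\mathrm i\infty$. Lemma 2 applies to both siblings.

We have $U=qU_1+pU_2$ with $U_1,U_2\in\mathcal B_t$. Here $U_1=\frac12[T_2(u_n)+T_2(v_n)]$ and $U_2=T_2(u_{n-1})$, both computed from time $t-1$.

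Let $e_j$ be the defects of $U_1$. Then $e_j/2\le1$ and $e_j/2\le qe_j\le d_j$. It follows that $b_j\le d_j-e_j/2$.

By (5) and Lemma 2 (or by (2), when $z=\mathrm i\infty$), at the point $\Theta$ we have
$$Q\to a,\qquad P[1]\to1,\qquad P[d]\to\sigma,\qquad P[e]\to1-a^2.$$
Therefore
$$\limsup P[b]\le\sigma-\tfrac12(1-a^2)=\sigma^2/2.$$

Choose $\rho=\sigma/2$. Then $\limsup P[\nu](\Theta)\le2\sigma<1$. The same bound holds at $\Theta+\mathrm i$, because the shift increases each Poisson weight by at most a factor $1+1/\operatorname{Im}\Theta$. Lemma 3 now gives

$$\limsup\mathbb E_z\ln|Q+\delta|\le\ln(a+\delta)+\Delta_n .$$

For an integer $L$, let $F_t=\max(\ln|2U|,-L)$. On the real axis, $|(Q+\delta)\sin\theta|\ge\max(|U|,\delta|\sin\theta|)$. Hence

$$F_t\le\ln|2\sin\theta|+\ln|Q+\delta|+\ln^+\frac{e^{-L}}{2\delta|\sin\theta|}.$$

The first term has Poisson average $\ln|1-e^{2\mathrm i\Theta}|\to0$. The last has Poisson average $O(e^{-L}/\delta)$.

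The functions $F_t$ satisfy the hypotheses of Lemma 1. Apply that lemma, then let $L\to\infty$ and $\delta\to0$. Almost surely,
$$\limsup\frac1T\sum_{t<T}\ln|2U|\le\ln a+\Delta_n.$$
By (10), this is the claimed bound on the sibling distance.

Taking $v_n=u_n$ and $z=\mathrm i\infty$ gives the upper bound on the exponent, since $q|f'(x_n)|=2q|2u_n|$. For the lower bound, $2e^{\mathrm i\theta}u_n$ is a polynomial in $e^{\mathrm i\phi}$ with constant term $a_n(t)$. Jensen's formula gives $\mathbb E\ln|2u_n|\ge\ln a_n(t)$.

Finally, $2q=(1-\sigma_1^*/2)^{-1}\le(1-\sigma/2)^{-1}$, so $\ell_n\le-\sigma/2$. In the stated range of $\varepsilon$, (8) gives $\sigma\le1/300$, and then $\Delta_n<0.491\,\sigma$. ∎

### 3.5. Large chains

Now let $p>1/2$. The synchronous state is convectively unstable, with velocity-dependent Lyapunov exponent [7,10]

$$\lambda(v)=\ln2+(1-v)\ln\frac q{1-v}+v\ln\frac pv .$$

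#### 3.5.1. The synchronization front

Let $V$ be the zero of $\lambda$ in $(0,p)$, and put

$$\gamma=\ln\frac{p(1-V)}{qV}>0,\qquad m(t)=Vt+\frac3{2\gamma}\ln t .$$

**Theorem 4.** *Let $\eta=0$ and $0\le\alpha<1$. There are $C,c>0$ such that, for $t\ge1$ and $0\le r\le t$,*
$$
\sigma_n(t)\le Ce^{-cr}\ \text{ if }n\le m(t)-r,\qquad a_n(t)\le Ce^{-cr}\ \text{ if }n\ge m(t)+r .
$$

By Theorem 1, layers behind $m(t)$ are close to the root with high probability, and layers ahead of it are almost uncorrelated with the root. The transition has bounded width, and the initial perturbation need not be small.

*Proof.* Start one particle at $0$. At each step, every particle jumps by $1$ with probability $p$ or stays with probability $q$, and then splits in two. Let $Z_t(n)$ count the particles at positions below $n$, and let $M_t$ be the minimal position. In this proof, probabilities refer to this process.

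Conditioning on the first jump shows that $\mathbb E\,\alpha^{Z_t(n)}$ solves (2), with the convention $0^0=1$. It therefore equals $a_n(t)$.

Suppose that $l\le t$ and $M_t<n-l$. The ancestor of a minimal particle at time $t-l$ then has $2^l$ descendants, all below $n$. Hence

$$
\mathbb P(M_t\ge n)\le a_n(t)\le\mathbb P(M_t\ge n-l)+\alpha^{2^l}. \tag{11}
$$

We use the following case of Theorem 3 of Addario-Berry and Reed [18]. Consider a binary branching random walk with independent copies of a bounded nonconstant step $X$, and let $K(s)=\ln\mathbb Ee^{sX}$. Suppose that $s<0$ solves $sK'(s)-K(s)=\ln2$. Then the minimum at time $t$ has mean
$$K'(s)\,t-\frac3{2s}\ln t+O(1),$$
and its deviation from the mean has exponential tails, uniformly in $t$.

Our $M_t$ is one Bernoulli jump plus such a minimum at time $t-1$, with $K(s)=\ln(q+pe^s)$. At $s=-\gamma$ we find $K'(s)=V$ and $sK'(s)-K(s)=\ln2-\lambda(V)=\ln2$. Thus $\mathbb P(|M_t-m(t)|\ge r)\le Ce^{-cr}$. Now use (11) with $l=\lfloor r/2\rfloor$. ∎

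This proves that the velocity predicted in [10] is the velocity of the nonlinear front. The logarithmic term is of Bramson's type [19], and it is a nonlinear effect. Linearizing (2) around $a=1$ gives $\sigma_n(t)=(1-\alpha)2^t\,\mathbb P(\mathrm{Bin}(t,p)<n)$, whose front has the coefficient $1/(2\gamma)$ instead of $3/(2\gamma)$.

#### 3.5.2. Persistent perturbations

For $\eta>0$, equation (3) gives the whole stationary profile, including its saturation. The profile does not depend on the sequence $\xi_n(t)$.

**Theorem 5.** *Let $\Lambda=\ln\frac{2p}{2p-1}$. As $\eta\downarrow0$ with $n$ fixed, $\sigma_n^*=\eta(e^{\Lambda n}-1)+O(\eta^2)$. The first layer with $\sigma_n^*\ge1/2$ has index $\Lambda^{-1}\ln(1/\eta)+O(1)$.*

*Proof.* Put $s_n=1-G^{\circ n}(1-\eta)$. Then $s_0=\eta$ and $\sigma_n^*=(s_n-\eta)/(1-\eta)$. The function $G$ is analytic at $1$, with $G(1)=1$ and derivative $e^\Lambda$. Hence
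$$s_{n+1}=e^\Lambda s_n(1+O(s_n)),$$
which gives the first claim.

While $s_n$ stays below a small constant, it grows geometrically, so the product of the correction factors is bounded above and below. It therefore reaches that constant after $\Lambda^{-1}\ln(1/\eta)+O(1)$ layers. Since $G(a)<a$ on $(0,1)$, a bounded number of further layers brings $\sigma_n^*$ above $1/2$. ∎

The rate $\Lambda$ equals the linear estimate $\max_v\lambda(v)/v$ [8]. It tends to $\ln2$ as $p\to1$, as expected in [10].

## 4. Conclusions

In the branching chain of logistic maps, the law of the normalized distance from the root is determined by one number per layer, and these numbers obey the closed recursion (2). The different behavior of successive layers near $p=1/2$ reflects the exponents $1,\frac12,\frac14,\dots$. The same recursion governs the synchronization front and the boundary layer created by persistent perturbations.

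The proof of Theorem 1(a) uses only convex coupling and the Chebyshev form of the map. It therefore applies to any network $x_n'=\sum_mJ_{nm}f(x_m)$ with a stochastic matrix $J$ and an autonomous root. The recursion then reads $a_n'=\sum_mJ_{nm}a_m^2$.

Two questions remain open. The interval of sibling synchronization proved here is small and shrinks rapidly with $n$, so it does not reach the numerical onset $p\approx0.32$ of [10]. Also, the perturbations in (1) do not depend on the state, so Theorem 5 does not cover floating-point rounding itself.
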